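\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\id}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\ds}[1]{\tilde{#1}^n}

\title{Time-Stable Staffing of Many-Server Queues with General Service and Patience-time Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how a many-server queue with time-varying demand must be staffed to hold its delay probability at a prescribed level in the Halfin-Whitt regime.
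For the $G_t/GI/s_t+GI$ model with an arbitrary service-time distribution, we show that there is exactly one square-root correction to the offered load that achieves this, and we identify it as the quantile of a stochastic Volterra equation.
The proof rests on a diffusion approximation that remains valid, as an inequality, for irregular staffing functions.
We then settle the status of the two standard staffing methods.
(i) The iterative staffing algorithm of Feldman, Mandelbaum, Massey and Whitt converges, is asymptotically correct, and needs a number of iterations that does not grow with the scale $n$.
For Poisson arrivals and a bounded patience hazard rate, its output misses the target by $O(\log n/\sqrt n)$, uniformly over the decision epochs of an infinite horizon.
(ii) The modified-offered-load rule is not asymptotically correct.
With exponential service and periodic Poisson demand, it stabilizes the delay probability if and only if the demand is constant or the abandonment rate equals the service rate.
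We also construct staffing functions that stabilize the abandonment probability.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Diffusion approximations for queues with impatient customers were developed largely to answer a question from call centers: how many agents are needed?
For constant demand, \citet{HW1981} and \citet{GMR2002} showed that staffing at the offered load plus a multiple of its square root gives a delay probability strictly between zero and one.
The underlying process limit was extended to general service times by \citet{Reed2009}, to general service and patience times by \citet{MM2012}, and to a general scaling of the patience-time distribution by \citet{HZZ2016}.

Real demand varies over the day, and a manager wants the same quality of service at every hour.
Two methods are in common use; see \citet{GKW2007} for a survey.
The \emph{modified-offered-load} (MOL) rule of \citet{JMMW1996} applies the stationary formula at each time to the mean number of busy servers in an infinite-server queue.
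The \emph{iterative staffing algorithm} (ISA) of \citet{FMMW2008} computes the distribution of the number of customers under the current staffing, staffs at a quantile of that distribution, and repeats.
\citet{FMMW2008} proved that ISA converges in Markovian models.
In their simulations it produced remarkably flat delay probabilities and agreed closely with MOL.
They explained both findings when service and patience times are exponential with the same rate, in which case the number of customers is that of an infinite-server queue.
To our knowledge, the following questions have remained open beyond that case.
\emph{Which staffing functions stabilize the delay probability in the Halfin-Whitt regime?}
\emph{Does ISA find one when service and patience times are general?}
\emph{Is MOL asymptotically correct?}

Table~\ref{tab:summary} summarizes the closest results.
The limits of \citet{MMR1998} and \citet{Puhalskii2013} allow time-varying staffing in Markovian models.
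\citet{LW2014} allow general patience times, but require exponential service and exclude the Halfin-Whitt regime.
The stabilization theorems of \citet{LW2012} and \citet{Liu2018} concern overloaded systems, where the delay probability tends to one.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
 & Diffusion limit & Staffing \\
\hline
Time-varying, & \citet{LW2014} & \citet{LW2012}, \\
with overload & \quad $G_t/M/s_t+GI$ & \citet{Liu2018} \\
\hline
Constant, & \citet{MM2012}, & \citet{GMR2002} \\
Halfin-Whitt & \citet{HZZ2016} \ $G/GI/n+GI$ & \quad $M/M/n+M$ \\
\hline
Time-varying, & \citet{MMR1998}, & \citet{FMMW2008} \\
Halfin-Whitt & \citet{Puhalskii2013} \ $M_t/M/s_t+M$ & \quad $M_t/M/s_t+M$ \\
\hline
\end{tabular}
\caption{Earlier Results for Many-Server Queues with Abandonment}
\label{tab:summary}
\end{table}

This paper answers the three questions.
Let $nm(t)$ be the offered load of the $n$th system.
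We show that there is a unique function $c^*$ such that the staffing $nm+\sqrt n\,c^*+o(\sqrt n)$ meets a given target for the delay probability, and that every staffing that meets the target has this form (Theorem~\ref{thm:stabilize}).
ISA finds this staffing, at a speed that is faster than geometric and does not depend on $n$ (Theorem~\ref{thm:ISA}).
For Poisson arrivals its error is $O(\log n/\sqrt n)$ over an infinite horizon, which is optimal up to the logarithm (Theorem~\ref{thm:rate}).
The abandonment probability can be stabilized as well (Theorem~\ref{thm:abandon}).
None of these results needs a moment or smoothness condition on the service times.
On the other hand, MOL fails for every nonconstant periodic demand unless the abandonment and service rates coincide (Theorem~\ref{thm:MOL}).
The same theorem bounds its error, which explains why the failure is hard to see in simulations.

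Our approach has two steps.
The first is a pathwise comparison between the queue and its diffusion model (Theorem~\ref{thm:comparison}).
It holds for all staffing functions within $O(\sqrt n)$ of the offered load, however irregular.
This matters because the staffing functions we study are defined implicitly, and their regularity is not known in advance.
The comparison with an infinite-server queue follows \citet{Reed2009}, and the link between abandonment and queue length follows \citet{DaiHe2010} and \citet{HZZ2016}.
What is new is that no tightness of the queue length is needed, and that the effect of a staffing error on the number of customers is a contraction.
The second step is to observe that a quantile moves by no more than the largest pathwise change of the random variable, so that the contraction passes to the staffing problem.
The infinite-horizon bound and the result on MOL need separate arguments: an anti-concentration inequality valid for every staffing function on a grid, and a rigidity theorem for a periodic diffusion.

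Section~\ref{sec:framework} sets up the model and states the comparison theorem, whose proof is deferred to Section~\ref{sec:proofs}.
Section~\ref{sec:staffing} contains the staffing results.
Three supporting propositions are proved in the appendices.

We use the following notation.
$\C_0$ is the set of continuous functions on $[0,\infty)$ that vanish at $0$.
We abbreviate ``uniformly on compact sets'' to u.o.c.\ and write $\Rightarrow$ for weak convergence.
For a horizon $T$ that is clear from the context and $w>0$, let
\[
\|x\|_T=\sup_{0\le t\le T}|x(t)|,\qquad |x|_w=\sup_{0\le t\le T}e^{-wt}|x(t)|.
\]
For a distribution function $H$, let $\bar H=1-H$ and $(x*H)(t)=\int_{[0,t]}x(t-u)\,dH(u)$.
The letter $C$ stands for constants that do not depend on $n$.

\section{Model and Asymptotic Framework}
\label{sec:framework}

We study first-come first-served (FCFS) $G_t/GI/s_t+GI$ queues indexed by $n$, each empty at time $0$.
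Let $\lambda(\cdot)$ be continuous and positive, and let $\Lambda(t)=\int_0^t\lambda(u)du$.
The arrival process $E^n$ has epochs $0<\tau_1^n\le\tau_2^n\le\cdots$ and satisfies
\begin{equation}\label{eq:arrival}
\ds E=\frac{E^n-n\Lambda}{\sqrt n}\Rightarrow\tilde E=c_aW\circ\Lambda,
\end{equation}
where $c_a>0$ and $W$ is a standard Brownian motion.
The $j$th customer to enter service has service time $v_j$.
The $v_j$ are i.i.d.\ with an arbitrary distribution $H$ on $(0,\infty)$.
The $i$th arrival has patience time $\gamma_i^n$, and these are i.i.d.\ with distribution $F^n$ on $(0,\infty]$.
Arrivals, service times and patience times are independent.
We use the scaling of \citet{HZZ2016}:
\begin{equation}\label{eq:patience}
\sqrt nF^n(x/\sqrt n)\to f(x)\ \text{ for } x\ge0,\qquad |f(x)-f(y)|\le L|x-y|\ \text{ for } x,y\ge 0.
\end{equation}
This covers a fixed distribution with $F'(0+)=\theta<\infty$, where $f(x)=\theta x$.
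It also covers the hazard-rate scaling of \citet{ReedWard2008} with a bounded hazard rate.
Unlike \citet{HZZ2016}, we need the Lipschitz condition globally.

A \emph{staffing function} $s^n$ is a deterministic, right-continuous function with values in $\{0,1,2,\ldots\}$ and finitely many jumps in bounded intervals.
Service is never interrupted.
At each time $t$, completions, abandonments and arrivals are processed first.
Waiting customers are then admitted in order of arrival as long as fewer than $s^n(t)$ customers are in service.

Let $X^n(t)$, $Q^n(t)$ and $G^n(t)$ be the numbers of customers in the system, waiting, and abandoned by time $t$.
Note that $X^n(t)$ depends on the staffing only through its values on $[0,t)$.
The virtual waiting time $V^n(t)$ is the least $v\ge0$ such that fewer than $s^n(t+v)$ of the customers who arrived by time $t$ are present at time $t+v$.
The \emph{delay probability} is
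\[
p^n(t)=\prob\{V^n(t)>0\}=\prob\{X^n(t)\ge s^n(t)\}.
\]

Let $Z^n(t)=\sum_{j\le E^n(t)}\id{\tau_j^n+v_j>t}$.
This is the number of customers in an infinite-server queue.
The scaled offered load
\[
m(t)=\int_0^t\lambda(u)\bar H(t-u)du=\Lambda(t)-(\Lambda*H)(t)
\]
is locally Lipschitz and is positive for $t>0$.
Define
\[
\ds X=\frac{X^n-nm}{\sqrt n},\quad \ds Z=\frac{Z^n-nm}{\sqrt n},\quad \ds s=\frac{s^n-nm}{\sqrt n},\quad \ds Q=\frac{Q^n}{\sqrt n},\quad \ds G=\frac{G^n}{\sqrt n}.
\]
The infinite-server limit theorem of \citet{KP1997}, see also Theorem~3.2 of \citet{PW2010}, states that for every $H$,
\begin{equation}\label{eq:IS}
(\ds E,\ds Z)\Rightarrow(\tilde E,\tilde Z),\qquad \tilde Z=\tilde E-\tilde E*H+\tilde S.
\end{equation}
Here $\tilde S$ is a continuous centered Gaussian process, independent of $\tilde E$, with covariance $\int_0^{t}H(t-u)\bar H(t'-u)\lambda(u)du$ for $t\le t'$.
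We also have, u.o.c.\ in probability,
\begin{equation}\label{eq:Pi}
\Pi^n(t,x):=n^{-1/2}\#\{i:\tau_i^n\le t,\ \sqrt n\gamma_i^n\le x\}\to\Lambda(t)f(x).
\end{equation}
Indeed, given the arrivals the count is binomial, so Chebyshev's inequality gives convergence at each point.
Monotonicity in $t$ and $x$ makes it locally uniform.
By Skorohod's representation theorem, we may realize the primitives of all systems on one probability space so that \eqref{eq:IS} and \eqref{eq:Pi} hold u.o.c.\ almost surely.
We do so from now on.
The law of each system is unchanged.

Given $z,c\in\C_0$, the diffusion model is the equation
\begin{equation}\label{eq:map}
x(t)=z(t)+(q*H)(t)-\int_0^t\bar H(t-u)\lambda(u)f\Big(\frac{q(u)}{\lambda(u)}\Big)du,\qquad q=(x-c)^+.
\end{equation}
Put $\rho(w)=\int e^{-wu}dH(u)+L/w$.
Since $H(0)=0$, we have $\rho(w)\to0$ as $w\to\infty$.

\begin{lemma}\label{lem:map}
Equation \eqref{eq:map} has a unique solution $x=\Phi(z,c)\in\C_0$.
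Its restriction to $[0,T]$ depends only on the restrictions of $z$ and $c$.
If $\rho(w)<1$, then
\[
|\Phi(z,c)-\Phi(z',c')|_w\le\frac{|z-z'|_w+\rho(w)|c-c'|_w}{1-\rho(w)}.
\]
\end{lemma}

\begin{proof}
The last two terms of \eqref{eq:map} map $q\in\C_0$ to an element of $\C_0$.
Replacing $q$ by $q'$ changes their sum by at most $\rho(w)|q-q'|_w$ in the norm $|\cdot|_w$.
The lemma follows from Banach's fixed point theorem on each $[0,T]$.
\end{proof}

Define
\[
\tilde X_c=\Phi(\tilde Z,c),\qquad \tilde Q_c=(\tilde X_c-c)^+,\qquad \tilde G_c(t)=\int_0^t\lambda(u)f\big(\tilde Q_c(u)/\lambda(u)\big)du.
\]

\begin{theorem}\label{thm:comparison}
Fix $T>0$, $c\in\C_0$ and $w$ with $\rho(w)\le1/4$.
Let $s^n$ be any staffing functions with $\sup_n\|\ds s\|_T<\infty$, and put $d_n=|\ds s-c|_w$.
Then, with probability one,
\[
|\ds X-\tilde X_c|_w\le4\rho(w)d_n+o(1),\qquad |\ds Q-\tilde Q_c|_w+|\ds G-\tilde G_c|_w\le3d_n+o(1).
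\]
\end{theorem}

\begin{corollary}\label{cor:limit}
If $\ds s\to c\in\C_0$ u.o.c., then with probability one
\[
(\ds X,\ds Q,\ds G,\sqrt nV^n)\to(\tilde X_c,\tilde Q_c,\tilde G_c,\tilde Q_c/\lambda)\quad\text{u.o.c.}
\]
\end{corollary}

\begin{remark}\label{rem:rounding}
Every $c\in\C_0$ is such a limit.
Take $s^n_c(t)=\lceil(nm(u)+\sqrt n\,c(u))^+\rceil$ with $u=\lfloor nt\rfloor/n$.
On $[0,T]$ the positive part acts only on an interval that shrinks to $0$, where $c$ is small.
\end{remark}

Corollary~\ref{cor:limit} is the time-varying counterpart of the limits in \citet{MM2012} and \citet{HZZ2016}.
The staffing results need the full theorem, in which $d_n$ need not tend to zero and the factor $4\rho(w)$ can be made arbitrarily small.

\section{Staffing Analysis for $G_t/GI/s_t+GI$}
\label{sec:staffing}

Throughout this section, the target $\alpha:[0,\infty)\to(0,1)$ is a continuous function.
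Time-stable performance corresponds to constant $\alpha$.

\subsection{Stabilizing the Delay Probability}

Call a continuous process $\xi$ \emph{regular} if $\xi(0)=0$ and, for each $t>0$, the distribution function of $\xi(t)$ is continuous and strictly increasing on $\R$.
Its \emph{quantile function} $\mathsf q_\xi$ is defined by $\mathsf q_\xi(0)=0$ and $\prob\{\xi(t)>\mathsf q_\xi(t)\}=\alpha(t)$ for $t>0$.
The Gaussian process $\tilde Z$ is regular.

\begin{lemma}\label{lem:regular}
For every $c\in\C_0$, the process $\tilde X_c$ is regular.
\end{lemma}

\begin{proof}
Fix $t>0$ and choose $\delta\in(0,t]$ with $H(\delta)+L\delta\le1/4$.
Let
\[
N=\tilde E(t)-\tilde E(t-\delta),\qquad h(u)=\frac{(\Lambda(u)-\Lambda(t-\delta))^+}{\Lambda(t)-\Lambda(t-\delta)},\quad u\le t.
\]
On $[0,t]$ the process $\tilde E-Nh$ is independent of the nondegenerate normal variable $N$.
Hence $\tilde Z=Z'+N\psi$ on $[0,t]$, where $Z'$ is independent of $N$ and $\psi=h-h*H$.
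We have $0\le\psi\le1$, $\psi=0$ on $[0,t-\delta]$, and $\psi(t)\ge1-H(\delta)\ge3/4$.

For $a>a'$, let $x=\Phi(Z'+a\psi,c)-\Phi(Z'+a'\psi,c)$.
This function vanishes on $[0,t-\delta]$, so \eqref{eq:map} gives $\|x-(a-a')\psi\|_t\le\frac14\|x\|_t$.
Thus $\|x\|_t\le\frac43(a-a')$ and $x(t)\ge\frac5{12}(a-a')$.
Given $Z'$, the variable $\tilde X_c(t)$ is therefore the image of $N$ under an increasing homeomorphism of $\R$.
\end{proof}

\begin{lemma}\label{lem:quantile}
Let $\xi$ be regular.
Then $\mathsf q_\xi\in\C_0$.
Suppose further that $|\xi^n-\xi|_w\le a_n+o(1)$ almost surely, where the $a_n\ge 0$ are deterministic, and that $t_n\in[0,T]$ and $x_n\in\R$ satisfy
\begin{equation}\label{eq:approxq}
\prob\{\xi^n(t_n)>x_n\}\le\alpha(t_n)+o(1),\qquad \prob\{\xi^n(t_n)\ge x_n\}\ge\alpha(t_n)-o(1).
\end{equation}
Then $e^{-wt_n}|x_n-\mathsf q_\xi(t_n)|\le a_n+o(1)$.
\end{lemma}

\begin{proof}
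We may assume $t_n\to t$.
If $x_n>\mathsf q_\xi(t)+a_ne^{wt_n}+2\varepsilon$ along a subsequence, then along it
\[
\limsup\prob\{\xi^n(t_n)\ge x_n\}\le\prob\{\xi(t)\ge\mathsf q_\xi(t)+\varepsilon\}<\alpha(t).
\]
This holds also when $t=0$, and it contradicts \eqref{eq:approxq}.
The other direction is symmetric, so $|x_n-\mathsf q_\xi(t)|\le a_ne^{wt_n}+o(1)$.
Taking $\xi^n=\xi$, $a_n=0$ and $x_n=\mathsf q_\xi(t_n)$ shows that $\mathsf q_\xi$ is continuous, and the claim follows.
\end{proof}

No target can be met at time $0$, when the system is empty.
We therefore say that $\{s^n\}$ \emph{stabilizes the delay probability} if
\begin{equation}\label{eq:stab}
p^n\to\alpha\ \text{ uniformly on compact subsets of }(0,\infty),\qquad \lim_{\delta\downarrow0}\limsup_{n\to\infty}\|\ds s\|_\delta=0.
\end{equation}
The second condition only concerns a vanishing initial period, during which it asks the staffing to follow the offered load.

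\begin{theorem}\label{thm:stabilize}
{\rm(i)} There is a unique $c^*\in\C_0$ such that $\prob\{\tilde X_{c^*}(t)>c^*(t)\}=\alpha(t)$ for all $t>0$.

{\rm(ii)} A sequence of staffing functions stabilizes the delay probability if and only if
\[
s^n=nm+\sqrt n\,c^*+o(\sqrt n)\quad\text{u.o.c.}
\]
\end{theorem}

\begin{proof}
Fix $T$ and choose $w$ with $\rho=\rho(w)\le1/8$.

(i) Let $\mathcal Q(c)$ be the quantile function of $\tilde X_c$.
By Lemmas~\ref{lem:regular} and \ref{lem:quantile}, $\mathcal Q$ maps $\C_0$ to itself.
Lemma~\ref{lem:map} gives the deterministic bound $|\tilde X_c-\tilde X_{c'}|_w\le\frac17|c-c'|_w$.
Quantiles are monotone and commute with adding constants, so $|\mathcal Q(c)-\mathcal Q(c')|_w\le\frac17|c-c'|_w$.
Thus $\mathcal Q$ has a unique fixed point on $[0,T]$.
By Lemma~\ref{lem:map}, the fixed points for different $T$ agree.

(ii) Suppose $\ds s\to c^*$ u.o.c.
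If $t_n\to t>0$, then $\ds X(t_n)-\ds s(t_n)\to\tilde X_{c^*}(t)-c^*(t)$ by Corollary~\ref{cor:limit}.
The limit has no atoms, so $p^n(t_n)\to\alpha(t)$.
The second part of \eqref{eq:stab} holds because $c^*\in\C_0$.

Conversely, assume \eqref{eq:stab}.
There are $\delta_n\downarrow0$ with $\sup_{[\delta_n,T]}|p^n-\alpha|\to0$, and then $\|\ds s-c^*\|_{\delta_n}\to0$.
Let
\[
T_n=T\wedge\inf\{t:e^{-wt}|\ds s(t)-c^*(t)|>1\}.
\]
Consider a modified system with staffing $s^n$ on $[0,T_n)$ and $s^n_{c^*}$ afterwards.
Its distance $d_n$ from $c^*$ is at most $1+o(1)$, so Theorem~\ref{thm:comparison} applies to it.
It has the same $X^n$ as the original system on the closed interval $[0,T_n]$.
For any $t_n\in[\delta_n,T_n]$, the number $x_n=\ds s(t_n)$ satisfies \eqref{eq:approxq}, because $\prob\{\ds X(t_n)\ge x_n\}=p^n(t_n)$.
Lemma~\ref{lem:quantile} and $\mathcal Q(c^*)=c^*$ now give
\begin{equation}\label{eq:bootstrap}
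\sup_{t\le T_n}e^{-wt}|\ds s(t)-c^*(t)|\le\tfrac12d_n+o(1).
\end{equation}
Hence $d_n\le\frac12d_n+o(1)$, so $d_n\to0$.
If $T_n<T$, right-continuity makes the left side of \eqref{eq:bootstrap} at least $1$.
So $T_n=T$ for large $n$, and $\|\ds s-c^*\|_T\to0$.
\end{proof}

The proof of (i) also shows how to compute $c^*$.
One iterates $\mathcal Q$ on the one-dimensional equation \eqref{eq:map}, which does not involve $n$.

\subsection{The Iterative Staffing Algorithm}

ISA revises the staffing at the \emph{decision epochs} $u_i=i\Delta_n$, $i\ge0$.
We take $n^{-2}\le\Delta_n=o(n^{-1/2})$.
The upper bound is needed because the offered load moves at speed of order $n$.
Start from the infinite-server system $X^{n,0}=Z^n$.
For $k\ge0$, set
\begin{equation}\label{eq:ISA}
s^{n,k+1}(t)=\min\big\{j\ge0:\prob\{X^{n,k}(u_i)\ge j\}\le\alpha(u_i)\big\},\qquad t\in[u_i,u_{i+1}),
\end{equation}
and let $X^{n,k+1}$ be the number of customers under this staffing.

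\begin{theorem}\label{thm:ISA}
{\rm(i)} For each $n$ there is a staffing function $s^{n,\infty}$ such that $s^{n,k}=s^{n,\infty}$ on $[0,k\Delta_n)$ for all $k\ge1$.

{\rm(ii)} For every $T>0$ and $\vartheta\in(0,1/2]$ there are $C<\infty$ and $\varepsilon_n\to0$ such that, for all large $n$,
\[
\|\tilde s^{n,k}-c^*\|_T\le C\vartheta^k+\varepsilon_n\qquad\text{for all }k\ge1.
\]
In particular, $\{s^{n,\infty}\}$ stabilizes the delay probability, and so does $\{s^{n,k_n}\}$ for every $k_n\to\infty$.
\end{theorem}

\begin{proof}
(i) All iterates equal $1$ on $[0,\Delta_n)$.
If all iterates from the $k$th on agree on $[0,u_k)$, they produce the same $X^n$ on $[0,u_k]$.
Then all iterates from the $(k+1)$st on agree on $[0,u_{k+1})$.

(ii) Choose $w$ with $4\rho(w)\le\vartheta$, and let $M=1+\|\mathsf q_{\tilde Z}-c^*\|_T$.
If $j$ is the minimum in \eqref{eq:ISA}, then $x=(j-1-nm(u_i))/\sqrt n$ satisfies \eqref{eq:approxq} at time $u_i$.
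Moreover, $x$ differs from $\tilde s^{n,k+1}(t)$ by $O(n^{-1/2}+\sqrt n\Delta_n)=o(1)$ for $t\in[u_i,u_{i+1})$.
Lemma~\ref{lem:quantile} with $\xi=\tilde Z$ thus gives $|\tilde s^{n,1}-c^*|_w\le M$ for large $n$.

Let $\mathcal As$ be the result of applying one step of \eqref{eq:ISA} to the staffing $s$ in the $n$th system.
For every sequence with $|\ds s-c^*|_w\le M$, Theorem~\ref{thm:comparison} and Lemma~\ref{lem:quantile} give
\[
\big|n^{-1/2}(\mathcal As^n-nm)-c^*\big|_w\le\vartheta|\ds s-c^*|_w+o(1).
\]
Since the sequence is arbitrary, the $o(1)$ term is bounded by some $\varepsilon'_n\to0$ uniformly over all such staffing functions.
Once $\varepsilon_n'\le M/2$, induction on $k$ shows that $|\tilde s^{n,k}-c^*|_w$ is at most $M$ and at most $M\vartheta^{k-1}+2\varepsilon'_n$.
This gives the bound, and Theorem~\ref{thm:stabilize} gives the last assertion.
\end{proof}

\begin{remark}
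In practice the probabilities in \eqref{eq:ISA} are estimated by simulation.
Because \eqref{eq:approxq} tolerates vanishing errors, the bound in {\rm(ii)} holds with the same proof whenever the estimation errors tend to zero uniformly.
\end{remark}

For Poisson arrivals we can remove the finite horizon and give a rate.

\begin{assumption}\label{ass:Poisson}
$E^n$ is a Poisson process with rate $n\lambda(t)$, the function $\lambda$ is bounded and bounded away from zero, and every $F^n$ has a hazard rate bounded by $L$.
\end{assumption}

\begin{proposition}\label{prop:anti}
Under Assumption~{\rm\ref{ass:Poisson}}, for every $\delta>0$ there is $C$ with the following property.
For every $n\ge2$ and every staffing function that changes only at decision epochs,
\[
\sup_{t\ge\delta}\ \sup_{j\ge 0}\ \prob\{X^n(t)=j\}\le C\frac{\log n}{\sqrt n}.
\]
\end{proposition}

The proof is in Appendix~\ref{app:anti}.
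The proposition assumes nothing about the size of the queue, which is why it holds for all time.

\begin{theorem}\label{thm:rate}
Under Assumption~{\rm\ref{ass:Poisson}}, for every $\delta>0$ there is $C$ such that, for all $n\ge2$, the delay probability under $s^{n,\infty}$ satisfies
\[
\alpha(u_i)-C\frac{\log n}{\sqrt n}\le p^n(u_i)\le\alpha(u_i)\qquad\text{at every decision epoch }u_i\ge\delta.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:ISA}(i), $s^{n,\infty}$ is a fixed point of \eqref{eq:ISA}.
With $j=s^{n,\infty}(u_i)$ we therefore have $p^n(u_i)\le\alpha(u_i)<p^n(u_i)+\prob\{X^n(u_i)=j-1\}$.
Now apply Proposition~\ref{prop:anti}.
\end{proof}

\begin{remark}
The order $n^{-1/2}$ cannot be improved in general.
If service and patience times are exponential with the same rate, then $X^n(t)$ is Poisson with mean $nm(t)$ under any staffing.
The attainable delay probabilities near $\alpha(t)$ are then spaced at distance of order $n^{-1/2}$.
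\end{remark}

\subsection{Stabilizing the Abandonment Probability}

A customer arriving at time $t$ abandons with probability $p^n_{\rm ab}(t)=\E F^n(V^n(t))$.
In the Halfin-Whitt regime this is of order $n^{-1/2}$.
The following bound is proved in Appendix~\ref{app:UI}.

\begin{proposition}\label{prop:UI}
Under Assumption~{\rm\ref{ass:Poisson}}, if $\sup_n\|\ds s\|_{T+1}<\infty$, then $\prob\{\sqrt nF^n(V^n(t))>y\}\le C/y^2$ for all $n$, $t\le T$ and $y>0$.
\end{proposition}

\begin{theorem}\label{thm:abandon}
Suppose Assumption~{\rm\ref{ass:Poisson}} holds and $f$ is unbounded.
Let $b:[0,\infty)\to(0,\infty)$ be continuous and $\delta>0$.
There is $c\in\C_0$ such that, whenever $\ds s\to c$ u.o.c., $\sqrt n\,p^n_{\rm ab}\to b$ uniformly on compact subsets of $[\delta,\infty)$.
\end{theorem}

\begin{proof}
For $c\in\C_0$ and $t>0$, let $\Psi_c(t,\ell)=\E f\big((\tilde X_c(t)-\ell)^+/\lambda(t)\big)$.
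By Lemma~\ref{lem:map}, $\|\tilde X_c\|_T$ is integrable, so $\Psi_c$ is finite and continuous.
By Lemma~\ref{lem:regular}, it decreases strictly in $\ell$ from $\infty$ to $0$.
The root $\mathcal S(c)(t)$ of $\Psi_c(t,\ell)=b(t)$ is thus unique and continuous in $t>0$.
Like a quantile, it is monotone in $\tilde X_c(t)$ and commutes with adding constants.
Let $\chi(t)=(2t/\delta-1)^+\wedge1$.
As in Theorem~\ref{thm:stabilize}(i), the map $c\mapsto\chi\,\mathcal S(c)$ is a contraction and has a fixed point $c\in\C_0$.

Let $t_n\to t\ge\delta$.
The convergence in \eqref{eq:patience} is locally uniform by monotonicity, so Corollary~\ref{cor:limit} gives $\sqrt nF^n(V^n(t_n))\to f(\tilde Q_c(t)/\lambda(t))$.
By Proposition~\ref{prop:UI}, the means converge to $\Psi_c(t,c(t))=b(t)$.
\end{proof}

\subsection{The Modified-Offered-Load Rule}

In this subsection the arrivals are Poisson, $\lambda$ is periodic with period $P$, $H(x)=1-e^{-\mu x}$, and $f(x)=\theta x$ with $\theta>0$.
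For $\beta\in\R$ and $k>0$, define
\[
I(k)=\int_0^\infty e^{-\beta y-ky^2/2}dy,\qquad \Gamma(\beta,k)=\frac{I(k)}{I(k)+\int_{-\infty}^0e^{-\beta y-y^2/2}dy}.
\]
The stationary limit of the delay probability in \citet{GMR2002} is $\Gamma(\beta,\theta/\mu)$.
Accordingly, MOL staffs at $nm+\beta\sqrt{nm}$, with $\beta$ chosen so that $\Gamma(\beta,\theta/\mu)$ equals the target.
We allow any $\beta$ and any transient adjustment.

For $c\in\C_0$, let $p_c(t)=\prob\{\tilde X_c(t)>c(t)\}$.
By Corollary~\ref{cor:limit} and Lemma~\ref{lem:regular}, this is the limit of $p^n(t)$ for $t>0$ when $\ds s\to c$ u.o.c.
Extend $\lambda$ periodically to $\R$, and put
\[
m_\circ(t)=\int_{-\infty}^t\lambda(u)e^{-\mu(t-u)}du,\qquad a(t)=\frac12\Big(\mu+\frac{\lambda(t)}{m_\circ(t)}\Big),\qquad \kappa(t)=1+\frac{\theta-\mu}{a(t)}.
\]

\begin{theorem}\label{thm:MOL}
Let $\beta\in\R$, and let $c\in\C_0$ satisfy $c(t)-\beta\sqrt{m(t)}\to0$ as $t\to\infty$.

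{\rm(i)} $p_c(t)$ converges as $t\to\infty$ if and only if $\theta=\mu$ or $\lambda$ is constant.

{\rm(ii)} If $\min\kappa>0$, then all limit points of $p_c(t)$ as $t\to\infty$ lie in $[\Gamma(\beta,\max\kappa),\,\Gamma(\beta,\min\kappa)]$.
\end{theorem}

Outside the two exceptional cases, then, the true quality-of-service parameter $c^*(t)/\sqrt{m(t)}$ for a constant target never settles to a constant.
The proof uses the following rigidity property, established in Appendix~\ref{app:rigidity}.

\begin{proposition}\label{prop:rigid}
Let $\kappa$ be continuous and periodic with positive mean, and let $W$ be a two-sided Brownian motion.
Let $U$ solve
\begin{equation}\label{eq:U}
dU(t)=-B(t,U(t))dt+\sqrt2\,dW(t),\quad t\in\R,\qquad B(t,y)=\beta+(y\wedge0)+\kappa(t)y^+.
\end{equation}
Suppose that $U$ is bounded in $L^2$ and that each $U(t)$ is a function of the increments of $W$ before time $t$.
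If $\prob\{U(t)>0\}$ does not depend on $t$, then $\kappa$ is constant.
\end{proposition}

Since the noise in \eqref{eq:U} is additive and the drift is Lipschitz, Girsanov's theorem shows that the law of $U(t)$ is equivalent to Lebesgue measure.
We will also use a standard regularity result \citep{BKR2001}.
The marginal laws of a diffusion with constant nondegenerate noise and locally bounded drift have a density that is jointly continuous in time and space, away from the initial time.

\begin{proof}[Proof of Theorem~\ref{thm:MOL}]
Here $m'=\lambda-\mu m$, and $\tilde Z$ has covariance $m(t)e^{-\mu(t'-t)}$ for $t\le t'$.
So $d\tilde Z=-\mu\tilde Zdt+\sqrt{\lambda+\mu m}\,dW$ for a Brownian motion $W$.
Equation \eqref{eq:map} then reduces to the Markovian limit of \citet{MMR1998} and \citet{Puhalskii2013}:
\[
d\tilde X_c=-\big[\mu\tilde X_c+(\theta-\mu)(\tilde X_c-c)^+\big]dt+\sqrt{\lambda+\mu m}\,dW.
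\]
The drift has slope at most $-(\mu\wedge\theta)$ in the state.
Replace $(m,c)$ by $(m_\circ,\beta\sqrt{m_\circ})$ and start the equation at time $-N$.
As $N\to\infty$, the solutions converge in $L^2$ to a solution $X_\circ$ on $\R$ that is bounded in $L^2$ and has a periodic law.
The coefficients of the two equations differ by $o(1)$ as $t\to\infty$, so It\^o's formula gives $\E|\tilde X_c(t)-X_\circ(t)|^2\to0$.

Let $U=X_\circ/\sqrt{m_\circ}-\beta$.
Since $a=\mu+m_\circ'/(2m_\circ)$, we get
\[
dU=-\big[a(\beta+U)+(\theta-\mu)U^+\big]dt+\sqrt{2a}\,dW.
\]
In the clock $\int a\,dt$ this is \eqref{eq:U}.
The integral of $\kappa$ over one period of the new clock is $\int_0^P(a+\theta-\mu)dt=\theta P>0$.
The density of $U$ is continuous and periodic, so $p_c(t)-\prob\{U(t)>0\}\to0$.

If $\kappa\equiv k>0$, then $U$ is stationary with density proportional to $\exp(-\int_0^yB)$, and $\prob\{U>0\}=\Gamma(\beta,k)$.
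Solutions of \eqref{eq:U} driven by the same noise decrease when $\kappa$ increases, which proves (ii).
If $\theta=\mu$ or $\lambda$ is constant, then $\kappa\equiv\theta/\mu$ and $p_c$ converges.
Conversely, if $p_c$ converges, then the periodic function $\prob\{U(t)>0\}$ is constant, and so is $\kappa$ by Proposition~\ref{prop:rigid}.
If $\theta\ne\mu$, this makes $m_\circ'/m_\circ$ constant.
By periodicity, $m_\circ$ and $\lambda=m_\circ'+\mu m_\circ$ are then constant.
\end{proof}

\begin{remark}
Part {\rm(ii)} explains why MOL does well in simulations.
Take $\lambda(t)=1+0.2\sin t$, $\mu=1$, $\theta=5$ and $\beta=0$.
Then $a$ ranges over $[13/14,15/14]$ and $\Gamma(0,k)=1/(1+\sqrt k)$.
The limiting delay probability oscillates forever, but it eventually stays between $0.302$ and $0.315$, against a target of $0.309$.
\end{remark}

\section{Proofs of Theorem~\ref{thm:comparison} and Corollary~\ref{cor:limit}}
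\label{sec:proofs}

We drop the index $n$ from unscaled quantities and write $\rho=\rho(w)$.
Let $K(t)$ and $D(t)$ count the service entries and completions by time $t$, and let $\sigma_j\le\infty$ be the $j$th entry time.
Put
\[
R=E-K=Q+G,\qquad Y=E-D=X+G,\qquad \ds R=R/\sqrt n,\qquad \ds Y=(Y-nm)/\sqrt n.
\]
The number in service is $Y-R$, so the admission rule gives
\begin{align}
R(t)&\le Y(t)-s(t)\quad\text{if }Q(t)>0,\label{eq:F1}\\
R(t)&\ge Y(t)-s(t)\quad\text{if a customer enters service at time }t.\label{eq:F2}
\end{align}
Let $\mathcal F_j$ be generated by all arrival and patience times together with $v_1,\ldots,v_j$.
Then $\sigma_j$ is $\mathcal F_{j-1}$-measurable.
The first lemma compares two systems that use the same service sequence.

\begin{lemma}\label{lem:service}
Let $(\sigma_j)$ and $(\sigma'_j)$ be nondecreasing sequences whose $j$th terms are $\mathcal F_{j-1}$-measurable, with finite counting functions $K$ and $K'$.
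For fixed $t$, let
\[
N=\sum_j\id{(\sigma_j\wedge\sigma_j')+v_j\le t<(\sigma_j\vee\sigma'_j)+v_j},\qquad A=(|K-K'|*H)(t).
\]
Then $\E(N-A)^2\le\E A$, and for $|z|\le1$ and $x>0$,
\[
\prob\{z(N-A)>z^2A+x\}\le e^{-x}.
\]
\end{lemma}

\begin{proof}
Given $\mathcal F_{j-1}$, the $j$th indicator $I_j$ has mean $\pi_j=H(t-\sigma_j\wedge\sigma_j')-H(t-\sigma_j\vee\sigma_j')$.
Exactly $|K(u)-K'(u)|$ indices satisfy $\sigma_j\wedge\sigma_j'\le u<\sigma_j\vee\sigma_j'$, so $\sum_j\pi_j=A$.
The differences $I_j-\pi_j$ are orthogonal, which gives the first claim.
Since $e^z-1-z\le z^2$, the products of $\exp\{z(I_j-\pi_j)-z^2\pi_j\}$ form a supermartingale, which gives the second.
\end{proof}

Apply the lemma to the entry times and the arrival times.
As $\sigma_j\ge\tau_j$, we have $N=Y(t)-Z(t)$ and $A=(R*H)(t)$.
Take $z=\pm n^{-1/4}$, $x=n^{1/12}$ and $t=t_k:=kT/n$.
By the Borel-Cantelli lemma, almost surely for all large $n$,
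\begin{equation}\label{eq:grid}
|\ds Y-\ds Z-\ds R*H|(t_k)\le n^{-1/4}(\ds R*H)(t_k)+n^{-1/6},\qquad 0\le k\le n.
\end{equation}

For the rest of this section we fix a sample path on which \eqref{eq:IS}, \eqref{eq:Pi} and \eqref{eq:grid} hold.
Constants and $o(1)$ terms may depend on the path, but they are uniform over times in $[0,T]$.
For $a\le t$, the convergence of $\ds E$ gives
\begin{align}
E(t)-E(a)=O(\sqrt n)\ &\Longrightarrow\ t-a=O(n^{-1/2}),\label{eq:E1}\\
t-a=O(n^{-1/2})\ &\Longrightarrow\ E(t)-E(a)=n\lambda(a)(t-a)+o(\sqrt n),\label{eq:E2}
\end{align}
and the same holds with left limits.
Since $D$ is nondecreasing and $m$ is Lipschitz,
\begin{equation}\label{eq:sandwich}
\ds Y(t_{k+1})-o(1)\le\ds Y(t)\le\ds Y(t_k)+o(1),\qquad t_k\le t\le t_{k+1}.
\end{equation}

The proof of the theorem uses three properties of the system.

\begin{proposition}\label{prop:bounded}
$\sup_n\|\ds R\|_T<\infty$.
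In particular, $\ds Q$ and $\ds G$ are bounded on $[0,T]$.
\end{proposition}

\begin{proof}
If $u$ is the last abandonment epoch in $[0,t]$, then $Q>0$ just before $u$.
By \eqref{eq:F1},
\[
G(t)\le G(u-)+Q(u-)=R(u-)\le Y(u-)-s(u-).
\]
Also $R\le G\vee(Y-s)$ by \eqref{eq:F1}.
Hence $R(t)\le\sup_{u\le t}(Y(u)-s(u))^+$.
With \eqref{eq:grid} and \eqref{eq:sandwich}, this gives
\[
|\ds R|_w\le|\ds Z|_w+|\ds s|_w+2\rho|\ds R|_w+o(1).
\]
The claim follows because $2\rho\le1/2$.
\end{proof}

The second property is a pathwise form of Little's law.

\begin{proposition}\label{prop:little}
Let $0\le a\le t\le T$, and suppose that no customer arriving after time $a$ enters service before time $t$.
Then $t-a=O(n^{-1/2})$ and
\[
\lambda(a)\sqrt n(t-a)\le\ds Q(t-)+o(1).
\]
If, in addition, all customers waiting at time $t$ arrived at or after time $a$, then $\ds Q(t)\le\lambda(a)\sqrt n(t-a)+o(1)$.
\end{proposition}

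\begin{proof}
The arrivals in $(a,t)$ are all counted in $R(t-)$.
So $t-a\le C/\sqrt n$ by Proposition~\ref{prop:bounded} and \eqref{eq:E1}.
Those among them who have abandoned number at most $\sqrt n[\Pi^n(t,C)-\Pi^n(a,C)]=o(\sqrt n)$, and the others are counted in $Q(t-)$.
The first inequality now follows from \eqref{eq:E2}.
The second follows from $Q(t)\le E(t)-E(a-)$ and \eqref{eq:E2}.
\end{proof}

Write $x,q,g$ for the paths of $\tilde X_c,\tilde Q_c,\tilde G_c$, and put $y=x+g$ and $r=q+g$.
Let
\[
e_Q=|\ds Q-q|_w,\quad e_G=|\ds G-g|_w,\quad e_R=|\ds R-r|_w,\quad e_Y=|\ds Y-y|_w.
\]
The first three are bounded in $n$ by Proposition~\ref{prop:bounded}.
The third property controls abandonment without any assumption on the oscillations of $\ds Q$.

\begin{proposition}\label{prop:abandon}
$e_G\le(L/w)e_Q+o(1)$.
\end{proposition}

\begin{proof}
Suppose customer $i$ abandons at time $t=\tau_i+\gamma_i\le T$.
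By FCFS, Proposition~\ref{prop:little} applies with $a=\tau_i$.
Since $q$ is continuous and $e_Q$ is bounded,
\[
\lambda(\tau_i)\sqrt n\gamma_i\le\ds Q(t-)+o(1)\le q(\tau_i)+e_Qe^{w\tau_i}+o(1).
\]
Suppose instead that she enters service at a time $t\le T$.
Then $t-\tau_i<\gamma_i$, and the last part of Proposition~\ref{prop:little} gives
\[
\lambda(\tau_i)\sqrt n\gamma_i>\ds Q(t)-o(1)\ge q(\tau_i)-e_Qe^{w\tau_i}-o(1).
\]
Choose $\varepsilon_n\to0$ dominating these $o(1)$ terms, and let $\phi_n^\pm(u)=\big(q(u)\pm(e_Qe^{wu}+\varepsilon_n)\big)^+/\lambda(u)$.
These functions are bounded by some $C$ and are equicontinuous.
We have shown that, for $t\le T$,
\[
\#\{i:\tau_i\le t-C/\sqrt n,\ \sqrt n\gamma_i\le\phi_n^-(\tau_i)\}\le G(t)\le\#\{i:\tau_i\le t,\ \sqrt n\gamma_i\le\phi_n^+(\tau_i)\}.
\]
Bound $\phi_n^\pm$ above and below by step functions on a fixed partition, apply \eqref{eq:Pi}, and then refine the partition.
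The two counts, divided by $\sqrt n$, equal $\int_0^t\lambda f(\phi_n^\mp)du+o(1)$ respectively.
By the Lipschitz condition, each integral is within $Le_Qe^{wt}/w+o(1)$ of $g(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Since $\int_0^t\bar H(t-u)dg(u)=g(t)-(g*H)(t)$, equation \eqref{eq:map} gives
\[
y=\tilde Z+r*H,\qquad r=g\vee(y-c).
\]
By Proposition~\ref{prop:bounded}, the right side of \eqref{eq:grid} is $o(1)$.
Hence $|\ds Y(t_k)-y(t_k)|\le\rho e_Re^{wt_k}+o(1)$.
By \eqref{eq:sandwich} and the continuity of $y$,
\begin{equation}\label{eq:eY}
e_Y\le\rho e_R+o(1).
\end{equation}

Next, let $\psi^n=\ds G\vee(\ds Y-\ds s)$ and $e_\psi=e_G\vee(e_Y+d_n)$, so that $|\psi^n-r|_w\le e_\psi$.
By \eqref{eq:F1}, $\ds R(t)\le\psi^n(t)\le r(t)+e_\psi e^{wt}$.
For a lower bound, let $u$ be the last entry time in $[0,t]$.
Then $R(t)=R(u)+E(t)-E(u)$, so $t-u=O(n^{-1/2})$ by Proposition~\ref{prop:bounded} and \eqref{eq:E1}.
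By \eqref{eq:F2} and $R\ge G$,
\[
\ds R(t)\ge\ds R(u)\ge\psi^n(u)\ge r(u)-e_\psi e^{wu}\ge r(t)-e_\psi e^{wt}-o(1).
\]
If there is no entry in $[0,t]$, then $t=O(n^{-1/2})$ and $r(t)=o(1)$, so the same bound holds.
Therefore
\begin{equation}\label{eq:eR}
e_R\le e_G\vee(e_Y+d_n)+o(1).
\end{equation}

Finally, $e_Q\le e_R+e_G$ and Proposition~\ref{prop:abandon} give $e_G\le\frac43\rho e_R+o(1)\le\frac13e_R+o(1)$.
Substituting this and \eqref{eq:eY} into \eqref{eq:eR} yields $e_R\le\frac32d_n+o(1)$.
Consequently,
\[
|\ds X-x|_w\le e_Y+e_G\le\tfrac72\rho d_n+o(1),\qquad e_Q+e_G\le e_R+2e_G\le\tfrac52d_n+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Only the virtual waiting time remains.
Let $a\le T-1$.
By the definition of $V$, no customer arriving after time $a$ enters service before $a+V(a)$.
Proposition~\ref{prop:little} with $t=(a+V(a))\wedge T$ gives $t-a=O(n^{-1/2})$, so $t=a+V(a)$ for large $n$.
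No customer who arrived by time $a$ is waiting at time $t$, since otherwise a customer would wait while fewer than $s(t)$ are in service.
Both inequalities of the proposition thus apply.
As $\ds Q\to q$ uniformly, they give $\lambda(a)\sqrt nV(a)=q(a)+o(1)$.
\end{proof}

\appendix

\section{Technical Proofs}

We keep the notation of Section~\ref{sec:proofs}.
In this appendix all constants are deterministic, and $\|\cdot\|_{L^p}$ is the norm of a random variable.

\subsection{Proof of Proposition~\ref{prop:anti}}
\label{app:anti}

By decreasing $\delta$, we may assume $\delta\le1$ and $8(H(\delta)+L\delta)\le1/10$.
Fix $t\ge\delta$ and let $J=(t-\delta,t]$.
The number $N$ of arrivals in $J$ is Poisson with a mean $\nu$ between $n/C$ and $Cn$.
Take an i.i.d.\ sequence of customers with arrival density proportional to $\lambda$ on $J$ and with patience distribution $F^n$.
Let $X_k$ be the number in system at time $t$ when the arrivals in $J$ are the first $k$ of these.
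All these systems use the same earlier customers and the same sequence $(v_j)$.
With $N$ independent of them, $X(t)$ has the law of $X_N$.

Put $p=3\log n$ and $r=\lceil10p\rceil$.
We will show that
\begin{equation}\label{eq:increase}
\prob\{X_{k+r}\le X_k\}\le n^{-3}\qquad\text{for all }k\ge0.
\end{equation}
This implies the proposition.
Let $\mathcal K=\{k\ge 0:|k-\nu|\le\nu^{3/4}\}$.
Within a residue class modulo $r$, two visits of $X_k$ to $j$ are separated by a step that does not increase.
Hence
\[
\#\{k\in\mathcal K:X_k=j\}\le r+\#\{k\in\mathcal K:X_{k+r}\le X_k\},
\]
and the right side has mean at most $r+C$.
Since $\prob\{N=k\}\le\nu^{-1/2}$ and $\prob\{N\notin\mathcal K\}\le\nu^{-1/2}$, we get $\prob\{X_N=j\}\le(r+C+1)\nu^{-1/2}$.

To prove \eqref{eq:increase}, use primes for the system with $k+r$ arrivals in $J$ and no primes for the one with $k$.
The two agree up to time $t-\delta$.
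Let $\mathcal W(u)$ be the set of customers who are waiting at time $u$ in exactly one of them.
Let $\hat G$ count the customers whose patience expires at some $u\in J$ while they belong to $\mathcal W(u-)$.
Then $|G'-G|\le\hat G$ on $[0,t]$.
Define the finite quantities
\[
k_p=\sup_{u\le t}\|K'(u)-K(u)\|_{L^p},\qquad d_p=\sup_{u\le t}\|D'(u)-D(u)\|_{L^p},\qquad S=d_p+\|\hat G\|_{L^p}.
\]
By Fatou's lemma, $d_p$ also bounds the left limits.

\paragraph{Step 1: entries.}
For $u\in[u_i,u_{i+1})$ we have
\[
K(u)=K(u_i-)\vee\big[(E-G)\wedge(D+s)\big](u).
\]
The inequality $\ge$ follows from \eqref{eq:F1}.
For the reverse, suppose there is an entry in $[u_i,u]$.
Then \eqref{eq:F2} at the last such entry gives $K(u)\le D(u)+s(u)$, because $s$ is constant on the interval, and $K\le E-G$ always holds.
Iterating, $K(u)$ is the maximum of $(E-G)\wedge(D+s)$ over the point $u$ and the left limits at the epochs $u_i\le u$.
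At most $n^2+2\le e^p$ of these points lie in $J$.
The $L^p$ norm of a maximum of $e^p$ variables is at most $e$ times the largest norm.
Hence
\[
k_p\le r+\|\hat G\|_{L^p}+e\,d_p\le r+3S.
\]

\paragraph{Step 2: completions.}
By Lemma~\ref{lem:service} with $z=1$, $|D'(u)-D(u)|$ exceeds $2(|K'-K|*H)(u)$ by a variable with tail at most $e^{-x}$.
The positive part of such a variable has $L^p$ norm at most $p$.
Since $K'=K$ on $[0,t-\delta]$, Minkowski's inequality gives
\[
d_p\le2H(\delta)k_p+p\le6H(\delta)(r+S)+p.
\]

\paragraph{Step 3: abandonments.}
In each system, the waiting customers are those who have arrived, have unexpired patience, and come after the last admitted customer.
The two waiting sets are therefore nested when restricted to the common customers.
So
\[
|\mathcal W|\le|Q'-Q|+2r\le3r+|K'-K|+\hat G,
\]
and $\|\,|\mathcal W(u)|\,\|_{L^p}\le4(r+S)$.
Consider the filtration generated by all arrival and service times and by the patience expirations so far.
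In it, the events counted by $\hat G$ occur with intensity at most $L|\mathcal W(u-)|$.
The exponential supermartingale of a counting process gives $\E\exp(\hat G-2L\int_J|\mathcal W|du)\le1$.
As in Step~2,
\[
\|\hat G\|_{L^p}\le8L\delta(r+S)+p.
\]

Steps 2 and 3 give $S\le(r+S)/10+2p$, so $S\le r/3$.
Since $X_{k+r}-X_k\ge r-|D'(t)-D(t)|-\hat G$, Markov's inequality bounds the probability in \eqref{eq:increase} by $(S/r)^p\le3^{-p}\le n^{-3}$.
\qed

\subsection{Proof of Proposition~\ref{prop:UI}}
\label{app:UI}

Work on $[0,T+1]$ and let $M=Y-Z-R*H$.
By Lemma~\ref{lem:service}, $\E M(t)^2\le n\Lambda(t)$.
By \eqref{eq:F1}, $Q\le(X-s)^+$.
Since $G*H\le G$, we have $X=Z+M+R*H-G\le Z+M+Q*H$.
Therefore
\[
Q\le|Z-s|+|M|+Q*H.
\]
The variable $Z(t)$ is Poisson with mean $nm(t)$, so the first two terms have $L^2$ norm $O(\sqrt n)$.
Apply Minkowski's inequality and take the norm $|\cdot|_w$ of $t\mapsto\|Q(t)\|_{L^2}$, with $\rho(w)\le1/2$.
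This yields $\sup_{t\le T+1}\E Q(t)^2\le Cn$.

Let $t\le T$ and $0<v\le v_0:=1\wedge(2L)^{-1}$.
If $V(t)>v$, then $Q(t+v)$ is at least the number $N$ of arrivals in $(t,t+v]$ with patience greater than $v$.
Since $F^n(v)\le Lv\le1/2$, the variable $N$ is Poisson with mean at least $nv/C$.
By the inequalities of Chebyshev and Markov,
\[
\prob\{V(t)>v\}\le\prob\{N\le\E N/2\}+\prob\{Q(t+v)\ge\E N/2\}\le\frac{C}{nv^2}.
\]
The event $\{\sqrt nF^n(V(t))>y\}$ is empty for $y\ge\sqrt n$.
For $y<\sqrt n$ it implies $V(t)>y/(L\sqrt n)\ge v_0y/\sqrt n$.
Taking $v=v_0y/\sqrt n$ completes the proof.
\qed

\section{Proof of Proposition~\ref{prop:rigid}}
\label{app:rigidity}

Let $\alpha=\prob\{U(t)>0\}\in(0,1)$ and $u(t,y)=\prob\{U(t)>y\}$.
We show that the density of $U(t)$ at $0$ is constant, and then compare $U$ with stationary solutions at two well-chosen times.

\paragraph{Step 1: duality.}
We use a pathwise form of the duality of \citet{Siegmund1976}.
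Fix $t$, and let $\Xi^y$ solve the time-reversed equation
\[
\Xi^y(s)=y+\int_0^sB(t-s',\Xi^y(s'))ds'-\sqrt2\,\big(W(t)-W(t-s)\big),\qquad s\ge0.
\]
The path $s\mapsto U(t-s)$ solves the same equation with initial value $U(t)$.
Since $B$ is Lipschitz in $y$, distinct solutions never meet, so $\{U(t)>y\}=\{U(t-s)>\Xi^y(s)\}$.
The variable $U(t-s)$ is independent of the increments of $W$ on $[t-s,t]$.
Hence $u(t-s,\Xi^y(s))$ is the conditional probability of $\{U(t)>y\}$ given these increments.
It is a bounded continuous martingale in $s$, and it converges to the indicator of that event.

Let $h(t,y)$ be the probability that $\Xi^y$ ever hits $0$.
At the hitting time the martingale equals $\alpha$.
If $y>0$ and $\Xi^y$ never hits $0$, the martingale stays at or below $\alpha$, so its limit is $0$.
If $y<0$ and $\Xi^y$ never hits $0$, its limit is $1$ for the same reason.
Optional stopping gives
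\[
u(t,y)=\alpha h(t,y)\quad(y>0),\qquad 1-u(t,y)=(1-\alpha)h(t,y)\quad(y<0).
\]
For $y<0$, the drift $B(t,y)$ does not depend on $t$, and so neither does $h(t,y)$.
The density of $U(t)$ is continuous, so its value at $0$ is a constant, which we call $\alpha\ell$.
Thus, for all $t$,
\begin{equation}\label{eq:slope}
h(t,0+)=1,\qquad -\partial_yh(t,0+)=\ell.
\end{equation}

\paragraph{Step 2: the mean.}
Define
\[
\xi(t)=\exp\int_0^t\kappa,\qquad \eta(t)=\int_{-\infty}^t\xi,\qquad \zeta(t)=\int_{-\infty}^t\xi^2.
\]
These are finite because $\kappa$ has positive mean.
Let $M(t)=\E U(t)^+/\alpha=\int_0^\infty h(t,y)dy$.
It\^o's formula for smooth convex approximations of $y^+$ gives $M'=\ell-\beta-\kappa M$.
Since $M$ is bounded,
\begin{equation}\label{eq:mean}
\int_0^\infty h(t,y)dy=(\ell-\beta)\frac{\eta(t)}{\xi(t)}.
\end{equation}

\paragraph{Step 3: a Brownian representation.}
Let $y>0$.
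Until it hits $0$, the process $\Xi^y$ solves a linear equation, and
\[
\xi(t-s)\Xi^y(s)=\xi(t)y+\beta\big[\eta(t)-\eta(t-s)\big]+\sqrt2\,\hat W\big(\zeta(t)-\zeta(t-s)\big)
\]
for a Brownian motion $\hat W$.
Write $\eta(t)=r(\zeta(t))\sqrt{\zeta(t)}$.
With $z=\zeta(t)$, we obtain
\begin{equation}\label{eq:hit}
h(t,y)=\prob\Big\{\xi(t)y+\beta\big[r(z)\sqrt z-r(z')\sqrt{z'}\big]+\sqrt2\,\hat W(z-z')\le0\ \text{ for some }z'\in(0,z]\Big\}.
\end{equation}
Over one period, $\eta$ and $\sqrt\zeta$ are multiplied by the same factor.
So $r\circ\zeta$ is positive, periodic and continuously differentiable.
At any critical point $t$ of $r\circ\zeta$, putting $k=2/r(z)^2$, we have
\begin{equation}\label{eq:critical}
\xi(t)=\sqrt{2kz},\qquad \eta(t)/\xi(t)=1/k.
\end{equation}

If $\kappa$ were identically equal to $k$, then $r$ would equal $\sqrt{2/k}$ and \eqref{eq:critical} would hold at all times.
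By the scale function of the linear diffusion, the hitting probability would be
\[
h_k(y)=\ell_k\int_y^\infty e^{-\beta x-kx^2/2}dx,\qquad \ell_k=1/I(k).
\]
It satisfies $-h_k'(0)=\ell_k$ and $\int_0^\infty h_k=(\ell_k-\beta)/k$.
Consequently, at a critical point, replacing $r(z')$ by $r(z)$ in \eqref{eq:hit} turns $h(t,y)$ into $h_k(y)$.

\paragraph{Step 4: comparison.}
Let $t$ maximize $r\circ\zeta$, and put $k_-=2/(\max r)^2$.
Then $r(z')\le r(z)$ in \eqref{eq:hit}.
If $\beta\ge0$, this gives $h(t,\cdot)\le h_{k_-}$, and integrating with \eqref{eq:mean} and \eqref{eq:critical} yields $\ell\le\ell_{k_-}$.
If $\beta<0$, it gives $h(t,\cdot)\ge h_{k_-}$, and \eqref{eq:slope} again yields $\ell\le\ell_{k_-}$.
At a minimizer all these inequalities are reversed, so $\ell\ge\ell_{k_+}$ with $k_+=2/(\min r)^2$.

Since $\ell_k$ is strictly increasing in $k$, we conclude that $k_+\le k_-$, which means that $r$ is constant.
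Every $t$ is then a critical point, so $\xi=k\eta$ for a constant $k$.
Differentiating gives $\kappa\equiv k$.
\qed

\end{document}
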